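# A short proof that Bayesian persuasion with independent actions is #P-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dughmi and Xu proved that computing the sender's optimal utility in Bayesian persuasion is #P-hard when the actions have independent, explicitly given payoff distributions. We prove their theorem in about a page. From a knapsack instance we build one persuasion instance whose optimal value has a closed form. The number of knapsack solutions is that value, rescaled and reduced modulo $4^n$. The same instance, slightly perturbed, shows that sampling the recommendation of an optimal scheme is also #P-hard. For direct schemes, this answers a question of Dughmi and Xu.

## 1. The theorem and its history

We use the persuasion model of Kamenica and Gentzkow [KG], with the independent-actions input of Dughmi and Xu [DX].

A receiver must take one of finitely many actions. Action $i$ pays $s_i$ to the sender and $r_i$ to the receiver. The pairs $(s_i,r_i)$ are independent across actions. The input lists the possible values of each pair, called its *types*, and their probabilities, all as rationals in binary.

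The sender sees all the pairs, which together form the *state*. A *direct scheme* chooses a possibly random recommendation $I$ based on the state. It is *incentive compatible* (IC) if

$$
\mathbb E\big[\mathbf 1\{I=i\}\,(r_i-r_j)\big]\ge 0\qquad\text{for all actions } i,j .
$$

The optimal sender utility $\mathrm{OPT}$ is the maximum of $\mathbb E[s_I]$ over IC direct schemes. This is linear program (1) of [DX]. By the revelation principle, more general schemes do no better.

**Theorem 1** ([DX, Theorem 4.1]). *Computing $\mathrm{OPT}$ for independent actions with explicitly given payoff distributions is #P-hard.*

This is the main hardness theorem of [DX], and it has by far the longest proof in that paper. The paper also treats i.i.d. actions and black-box priors, which we do not revisit. For later treatments of the i.i.d. case, see [DNPW, GHHS].

### The previous proof

The only proof of Theorem 1 that we know is the original one [DX, Appendix C]. It has five stages.

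1. It starts from the #P-hardness of the Khintchine constant, due to Gopalan, Nisan and Roughgarden [GNR].
2. It expresses that constant as a linear optimization problem over an implicitly described "Khintchine polytope".
3. It passes from optimization to membership testing by the ellipsoid method.
4. It builds a persuasion instance for each membership query and proves that two signals suffice in it.
5. It bounds the bit complexity of vertices and facets, in order to choose a payoff small enough to force the required optimum.

### What is new

Section 2 is a complete proof of Theorem 1 that uses none of these stages. It reduces from counting knapsack solutions, with a single query to $\mathrm{OPT}$. The upper bound on $\mathrm{OPT}$ comes from adding $n$ incentive constraints, and an explicit scheme attains it. The proof also shows that hardness holds when the sender only wants to maximize the probability of one fixed action.

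Two supplements follow. Neither is needed for Theorem 1.

- Dughmi and Xu ask whether an optimal scheme can be sampled "on the fly" although its value is hard to compute [DX, Section 1.2]. Section 3 shows that, for direct schemes, this task is #P-hard too.
- Our random actions have three types, whereas those in the hard instances of [DX] have two equally likely types. Theorem 1 does not ask for this restriction, but Section 4 recovers it by the same method.

Using a deterministic action favored by the sender follows [DX]. Encoding a count in the expectation of a piecewise linear function of a random sum follows [GNR]. Our upper bound is an elementary instance of weak duality, which is applied systematically to persuasion in [DNPW].

### The source problem

In #KNAPSACK we are given positive integers $a_1,\dots,a_n,b$ and must compute

$$
N=\#\{S\subseteq[n]: a(S)\le b\},\qquad\text{where } a(S)=\sum_{j\in S}a_j .
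$$

This is a standard #P-hard problem. For completeness, we derive its hardness from Valiant's theorem that counting perfect matchings in a bipartite graph is #P-hard [V].

Take a graph with vertices $0,\dots,2v-1$ and $n$ edges, and let $B=n+1$. Give edge $uw$ the weight $B^u+B^w$, and let $b=\sum_u B^u$. Adding edge weights in base $B$ produces no carries. So the edge sets of weight exactly $b$ are the perfect matchings. Their number is the difference of the knapsack counts for $b$ and $b-1$.

## 2. Proof of Theorem 1

Take an instance of #KNAPSACK. We may assume that every $a_j\le b$ and that $n\ge2$. Put

$$
L=4^n,\qquad T=Lb+1,\qquad D=2L+3 .
$$

Let $X_1,\dots,X_n$ be independent, with

$$
X_j=\begin{cases}
0 & \text{with probability } (L+1)/D,\\
La_j & \text{with probability } 1/D,\\
T & \text{with probability } (L+1)/D.
\end{cases}
$$

The persuasion instance, which can be written down in polynomial time, is:

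| Action | Sender's payoff | Receiver's payoff |
|---|---|---|
| $0$ | $1$ | $T/(2n)$ |
| $j\in[n]$ | $0$ | $X_j$ |

Identify the state with $X=(X_1,\dots,X_n)$. Write $z_+=\max(z,0)$, and define

$$
Y=X_1+\dots+X_n,\qquad A=\mathbb E\,(T-Y)_+ .
$$

We show that $A$ determines $N$, and then that $\mathrm{OPT}=2A/T$.

**Step 1: $A$ determines $N$.** The states with $Y<T$ correspond exactly to the sets $S$ with $a(S)\le b$, by setting $X_j=La_j$ for $j\in S$ and $X_j=0$ otherwise. The state for $S$ has probability $(L+1)^{n-|S|}/D^n$. Hence

$$
D^nA=\sum_{S:\,a(S)\le b}(L+1)^{n-|S|}\,\big(L(b-a(S))+1\big)\;\equiv\; N \pmod L, \tag{1}
$$

because every summand is $1$ modulo $L$.

**Step 2: $\mathrm{OPT}\le 2A/T$.** Let $f=f(X)\in[0,1]$ be the probability that an IC scheme recommends action $0$ in state $X$. The sender's utility is $\mathbb E f$. The IC constraints for recommendation $0$ are

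$$
\mathbb E[fX_j]\le \frac{T}{2n}\,\mathbb E f\qquad(j\in[n]). \tag{2}
$$

Adding them gives $\mathbb E[fY]\le \frac T2\,\mathbb E f$. Therefore

$$
\frac T2\,\mathbb E f\;\le\;\mathbb E[f\,(T-Y)]\;\le\; A .
$$

**Step 3: $\mathrm{OPT}\ge 2A/T$.** Let $e_j$ be the $j$th unit vector. In the state $Te_j$ we have $Y=T$, so changing $f$ there does not affect $\mathbb E[f(T-Y)]$. We use these $n$ states to make all the constraints (2) tight.

Each of the states $0,Te_1,\dots,Te_n$ has probability $q=((L+1)/D)^n$. By the description in Step 1,

$$
\Pr[0<Y<T]\le \frac{2^n q}{L+1}\le \frac qn .
$$

Writing $m_j=\mathbb E[X_j\mathbf 1\{Y<T\}]$, we get

$$
qT\le A\le 2qT\qquad\text{and}\qquad 0\le m_j\le \frac{qT}{n}.
$$

Since $n\ge2$, it follows that

$$
t_j:=\frac{A/n-m_j}{qT}\in[0,1].
$$

Recommend action $0$ with probability

$$
f^*=\begin{cases}
1&\text{if } Y<T,\\
t_j&\text{if } X=Te_j,\\
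0&\text{otherwise.}
\end{cases}
$$

By construction, $\mathbb E[f^*(T-Y)]=A$ and $\mathbb E[f^*X_j]=m_j+qTt_j=A/n$ for each $j$. Adding these $n+1$ equations gives $T\,\mathbb E f^*=2A$. So the sender's utility is $2A/T$, and (2) holds with equality.

Whenever action $0$ is not recommended, recommend an action $j$ with the largest $X_j$. In such a state $Y\ge T$, so $X_j\ge T/n>T/(2n)$. Thus $j$ is a best action for the receiver in that very state, and all remaining IC constraints hold.

**Conclusion.** We have $\mathrm{OPT}=2A/T$. Since $N\le2^n<L$, equation (1) gives

$$
\boxed{\,N=\Big(\tfrac12\,T\,D^n\cdot \mathrm{OPT}\Big)\bmod 4^n.\,}
$$

This proves Theorem 1. ∎

The reduction never computes the $t_j$. They serve only to show that the upper bound is attained.

## 3. Supplement: sampling an optimal scheme is hard

A *recommendation oracle* takes an instance with independent actions and a state of positive probability. It returns an action that some optimal IC direct scheme recommends with positive probability in that state. Any algorithm that samples an optimal direct scheme is such an oracle.

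**Theorem 2.** *#KNAPSACK can be solved in deterministic polynomial time with any recommendation oracle. Hence, unless $\mathrm P^{\#\mathrm P}\subseteq\mathrm{ZPP}$, no algorithm samples an optimal IC direct scheme in expected polynomial time on every instance and state.*

Daskalakis, Deckelbaum and Tzamos [DDT] proved an analogous result for optimal mechanisms. The pattern of perturbation, stability and binary search used below also appears, for auctions, in [LLW]. Theorem 2 makes no claim about indirect schemes whose signals the receiver cannot efficiently turn into actions.

*Proof.* We keep the notation of Section 2.

**The number $t_1$ determines $N$.** Let $W=nqTD^n=nT(L+1)^n$. Then

$$
Wt_1=D^nA-nD^nm_1 .
$$

On the event $Y<T$ we have $X_1\in\{0,La_1\}$, so $D^nm_1$ is an integer multiple of $L$. By (1), $Wt_1$ is an integer in $[0,W]$ congruent to $N$ modulo $L$. By binary search, it suffices to decide whether $Wt_1>k$ for a given integer $0\le k<W$.

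**The query.** Let $\eta=q/(8WT)$. Change the sender's payoff from action $0$ to $1+\eta Z$, where $Z\in\{1,0,-1\}$ is independent of $X$ and

$$
\Pr[Z=1]=\frac{k+1/3}{W},\qquad \Pr[Z\ge 0]=\frac{k+2/3}{W}.
$$

The actions remain independent, and the instance has polynomial size. Query the oracle at the state $X=Te_1$, $Z=0$. We claim that it returns action $0$ if and only if $Wt_1>k$.

Fix an optimal scheme that gives the oracle's answer positive probability. Let $g(x,z)$ be its probability of recommending $0$ in state $(x,z)$, and let $f(x)=\mathbb E_Z\, g(x,Z)$. The receiver's payoffs do not depend on $Z$, so incentive compatibility depends only on the joint law of $(X,I)$. In particular, $f$ satisfies (2).

**The value $f(Te_1)$ is close to $t_1$.** Our optimal scheme earns at most $\mathbb Ef+\eta$. The scheme of Step 3 is still IC and earns at least $2A/T-\eta$. Hence

$$
\Delta:=A-\frac T2\,\mathbb Ef\le\eta T .
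$$

Let $\delta_j=\frac{T}{2n}\mathbb Ef-\mathbb E[fX_j]\ge0$ be the slack in (2). Expanding both sides shows that

$$
\Delta=\mathbb E[(f^*-f)(T-Y)]+\sum_j\delta_j .
$$

Since $T-Y$ is an integer, $(f^*-f)(T-Y)\ge|f^*-f|$ whenever $Y\neq T$. Therefore $\Delta\ge 0$, and

$$
\mathbb E\big[|f^*-f|\,\mathbf 1\{Y\ne T\}\big]\le\eta T,
\qquad
\mathbb E[(f^*-f)X_1]=\frac{\Delta}{n}+\delta_1\in[0,2\eta T].
$$

Because $T\equiv1\pmod L$, the only state with $Y=T$ and $X_1\ne0$ is $Te_1$. Also $X_1\le T$ always. Separating the state $Te_1$ from the last expectation gives

$$
qT\,|t_1-f(Te_1)|\le 2\eta T+\eta T^2\le2\eta T^2 .
$$

By the choice of $\eta$,

$$
|Wt_1-Wf(Te_1)|\le\tfrac14. \tag{3}
$$

**Larger values of $Z$ are used first.** Suppose that $z>z'$, $g(x,z)<1$ and $g(x,z')>0$. Take a small probability mass of state $(x,z)$ on which $0$ is not recommended, and an equal mass of state $(x,z')$ on which it is. Swap their recommendations. This preserves the law of $(X,I)$ and strictly increases the sender's utility, contradicting optimality.

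Apply this at $x=Te_1$.

- If the oracle returns $0$, then $g(x,0)>0$, so $g(x,1)=1$. Thus $Wf(x)\ge k+\frac13$, and (3) gives $Wt_1>k$.
- Otherwise $g(x,0)<1$, so $g(x,-1)=0$. Thus $Wf(x)\le k+\frac23$, and (3) gives $Wt_1<k+1$. As $Wt_1$ is an integer, $Wt_1\le k$.

This proves the claim and the theorem. ∎

## 4. Supplement: two equally likely types

**Theorem 3.** *Theorem 1 holds even if one action is deterministic and every other action has two equally likely types.*

This statement is implicit in the proof in [DX]. As in Section 2, we add up IC constraints and then use tied states to make them tight.

*Proof.* Given positive integers $a_1\le\dots\le a_n<2a_1$ and an integer $T\ge a_n$, it is #P-hard to compute

$$
F(T)=\sum_{y\in\{0,1\}^n}(T-a\cdot y)_+ .
$$

To see this, take the matching encoding of Section 1 with $v\ge2$. Add $B^{2v}$ to every weight and $vB^{2v}$ to $b$. The conditions then hold for all $T\ge b-1$. The second difference $F(b+1)-2F(b)+F(b-1)$ counts the sets of weight exactly $b$, which are the perfect matchings.

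**Notation.** Let $y_1,\dots,y_n$ and $h_0,\dots,h_{3n+1}$ be independent fair bits. Let $K$ be the least $k$ with $h_k=1$, or $\infty$ if there is none. Put

$$
\varepsilon=\Pr[K=\infty]=2^{-3n-2}.
$$

Extend the weights by $a_0=0$, by $a_k=a_n$ for $n<k\le3n+1$, and by $a_\infty=T$. Let $\tau=a_K$. Dot products with $a$ still use only $a_1,\dots,a_n$.

With $e_0=0$, define the disjoint events

$$
C_k=\{K=k,\ y=e_k\}\qquad(0\le k\le n).
$$

On each of them $a\cdot y=\tau$, and $\Pr[C_k]\ge2^{-2n-1}\ge2n\varepsilon$.

Let $f_0$ equal $\frac12$ on these events, $1$ on $\{K<\infty,\ a\cdot y<\tau\}$, and $0$ elsewhere. Put

$$
\mu_j=\frac{\mathbb E[f_0y_j]}{\mathbb Ef_0}\in[0,1].
$$

If $K<\infty$ and $a\cdot y<\tau$, then $y\in\{e_0,\dots,e_n\}$, because $\tau<2a_1$. So the $\mu_j$ can be computed in polynomial time.

**The instance.**

| Action | (Sender's payoff, receiver's payoff) |
|---|---|
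| target | $(T-a\cdot\mu,\ 0)$ |
| item $j\in[n]$ | $(0,\ y_j-\mu_j)$ |
| option $k\in\{0,\dots,3n+1\}$ | $(T-a_k,\ 1)$ if $h_k=1$; $\ (0,\ -2^n/\varepsilon)$ if $h_k=0$ |

**Upper bound.** Let $f$ be the probability, given the state, that an IC scheme recommends the target. The IC constraints against the items say that $\mathbb E[fy_j]\le\mu_j\,\mathbb Ef$. The sender's best payoff among the other actions is $T-\tau$. So her utility is at most

$$
\begin{aligned}
\mathbb E[T-\tau]+\mathbb E[f(\tau-a\cdot\mu)]
&\le \mathbb E[T-\tau]+\mathbb E[f(\tau-a\cdot y)]\\
&\le \mathbb E[T-\tau]+\mathbb E(\tau-a\cdot y)_+ .
\end{aligned}\tag{4}
$$

**Attainment.** Let $G=\{K=\infty,\ a\cdot y<T\}$. The numbers $d=\Pr[G]$ and $d_j=\mathbb E[y_j\mathbf 1_G]$ lie in $[0,\varepsilon]$. Define

$$
f=f_0+\mathbf 1_G-\sum_{j=1}^n\frac{d_j}{\Pr[C_j]}\mathbf 1_{C_j}-\frac{d-\sum_j d_j}{\Pr[C_0]}\mathbf 1_{C_0}.
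$$

Each fraction has absolute value at most $\frac12$, so $f\in[0,1]$. By construction, $\mathbb Ef=\mathbb Ef_0$ and $\mathbb E[fy_j]=\mathbb E[f_0y_j]$. So the target's IC constraints against the items are tight. Moreover, $f=1$ where $a\cdot y<\tau$, and $f=0$ where $a\cdot y>\tau$. Hence both inequalities in (4) are equalities.

We have $f=1$ on the event $\{K=\infty,\ y=0\}$, which has probability $\varepsilon2^{-n}$. If $r$ is the receiver's payoff from any option, then

$$
\mathbb E[fr]\le1-(2^n/\varepsilon)\cdot\varepsilon2^{-n}=0.
$$

So the target's IC constraints against the options hold as well.

When the target is not recommended and $K<\infty$, recommend option $K$. When the target is not recommended and $K=\infty$, we have $y\neq0$. In that case recommend an item maximizing $y_j-\mu_j$, and note that this maximum is nonnegative. In both cases the recommended action is best for the receiver in that state and pays the sender $T-\tau$.

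The scheme is therefore IC and attains (4), so

$$
\mathrm{OPT}=\mathbb E[T-\tau]+\mathbb E\big[(\tau-a\cdot y)_+\mathbf 1\{K<\infty\}\big]+\varepsilon\,2^{-n}F(T).
$$

The first two terms are sums of polynomially many explicit numbers. Hence $F(T)$ can be computed from $\mathrm{OPT}$ in polynomial time. ∎
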